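\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Microscopic sets are not inner regular at any Borel level,\\
and a dichotomy for dominated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dole\v zal and Vlas\'ak constructed a nonmicroscopic $G_\delta$ set whose compact subsets are all microscopic. We show that for every $2\le\xi<\omega_1$ there is a nonmicroscopic $\bP^0_\xi$ set whose $\bS^0_\xi$ subsets are all microscopic. There is also a nonmicroscopic analytic set whose coanalytic subsets are all microscopic, and vice versa. Our sets admit no cover at any geometric rate, which is optimal for analytic sets. More generally, we give an exact criterion for compact inner regularity of dominated sets on the line. We also show that microscopicity of $G_\delta$ sets is $\bS^1_2$-complete.
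\end{abstract}

\section{Introduction}

A \emph{scale} is a nonincreasing summable sequence $s=(s_n)_{n\ge1}$ of positive reals. A set $E\subseteq\R$ is \emph{$s$-dominated} if it is covered by intervals $I_n$ with $|I_n|<s_n$. For a family $S$ of scales, $\D(S)$ is the class of sets that are $s$-dominated for every $s\in S$; see \cite{ZN}. The family of all sequences $(\varepsilon^n)$, $0<\varepsilon<1$, gives Appell's \emph{microscopic} sets \cite{Ap}. The sequences $(\varepsilon^{2^n})$ and $(\varepsilon^{n!})$ give the \emph{nanoscopic} and \emph{picoscopic} sets of \cite{CKMW}. In other metric spaces one uses diameters of arbitrary sets in place of lengths of intervals.

\subsection*{Previous results}
Dominated sets are studied systematically in \cite{ZN,ZNV}. Zindulka and Nowakowski asked whether every nonmicroscopic Borel, or $G_\delta$, set contains a nonmicroscopic compact set \cite[Introduction and Question 9.12]{ZN}. Dole\v zal and Vlas\'ak \cite{DV} answered this negatively: \emph{both $2^\omega$ and $\R$ contain a nonmicroscopic $G_\delta$ set all of whose compact subsets are microscopic.} To our knowledge this is the best result so far.

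Their theorem leaves open whether every nonmicroscopic Borel or analytic set contains a nonmicroscopic set of some fixed Borel class, such as $G_\delta$. It concerns only geometric scales, and their set still has a cover with diameters at most $4^{-n}$.

\subsection*{New results}
Throughout, $\Gamma$ denotes any one of the classes
\[
\bP^0_\xi\quad(2\le\xi<\omega_1),\qquad \bS^1_1\ \text{(analytic)},\qquad \bP^1_1\ \text{(coanalytic)},
\]
and $\check\Gamma$ is the class of complements of sets in $\Gamma$. The complexity of a subset is always measured in the ambient space. All results are proved in ZFC.

\begin{main}\label{A}
For every such $\Gamma$ there is a set $A\subseteq\R$ in $\Gamma$ such that
\begin{enumerate}
\item[(i)] every $\check\Gamma$ subset of $A$ is microscopic;
\item[(ii)] $A$ is not $(C\eta^n)$-dominated for any $C>0$ and $0<\eta<1$.
\end{enumerate}
The space $2^\omega$ also contains a nonmicroscopic set in $\Gamma$ satisfying {\rm(i)}.

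On the other hand, an analytic subset of $\R$ whose compact subsets are all microscopic can be covered by intervals with $|I_n|<t_n$ whenever $t_n>0$ and $t_n^{1/n}\to1$.
\end{main}

The case $\Gamma=\bP^0_2$ strengthens the theorem of \cite{DV}, and the last assertion shows that no subexponential rate can be added to (ii). The higher cases show that no fixed Borel class can replace the compact sets. The case $\Gamma=\bS^1_1$ gives a nonmicroscopic analytic set \emph{all of whose Borel subsets are microscopic}. There is no analogue for $\Gamma=\bS^0_\xi$, because microscopic sets form a $\sigma$-ideal.

Theorem~\ref{A} is an instance of a dichotomy. For a scale $s$ put
\[
V_s(r)=\sum_{n\ge1}\min(s_n,r)\qquad(r>0).
\]
The symbols $o$ and $O$ refer to $r\to0^+$. Call a nonempty countable family $S$ of scales \emph{admissible} if for all $s\in S$ and $\delta>0$ there is $s'\in S$ with $s'_n\le\min(s_n,\delta)$ for all $n$. The class $\D(S)$ need not be an ideal.

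\begin{main}\label{B}
Let $S$ be admissible and let $t$ be a scale.
\begin{enumerate}
\item If $V_s=o(V_t)$ for some $s\in S$, then every analytic set $A\subseteq\R$ whose compact subsets all belong to $\D(S)$ is $t$-dominated.
\item Otherwise, for every $\Gamma$ there is $A\subseteq\R$ in $\Gamma$ such that all $\check\Gamma$ subsets of $A$ belong to $\D(S)$, while $A$ is not $u$-dominated for any scale $u$ with $V_u=O(V_t)$.
\end{enumerate}
\end{main}

Letting $t$ range over $S$ immediately gives the following criterion.

\begin{maincor}\label{C}
For admissible $S$, the following are equivalent.
\begin{enumerate}
\item Every analytic set outside $\D(S)$ contains a compact set outside $\D(S)$.
\item Every $G_\delta$ set outside $\D(S)$ contains a compact set outside $\D(S)$.
\item Every analytic set outside $\D(S)$ contains a Borel set outside $\D(S)$.
\item For every $t\in S$ there is $s\in S$ with $V_s=o(V_t)$.
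\end{enumerate}
\end{maincor}

For example, these conditions fail for nanoscopic sets, for picoscopic sets, and for the scales $(\varepsilon^{n^p})$ with $p>0$ fixed. They hold for the scales $(\varepsilon^{\log^p(n+1)})$ with $p>1$ fixed. This is checked in Section~\ref{proofs}.

The method gives two further forms of failure of inner regularity.

\begin{main}\label{E}
\begin{enumerate}
\item There is a nonmicroscopic compact subset of $\R$ that is the union of two Borel sets, each having only microscopic compact subsets.
\item For every $\bS^1_2$ set $Q\subseteq2^\omega$ there is a $G_\delta$ set $G\subseteq2^\omega\times\R$ such that $Q=\{p:G_p\text{ is microscopic}\}$.
\end{enumerate}
\end{main}

Here $G_p$ denotes the section of $G$ at $p$. For Borel $G$, the set $\{p:G_p\text{ is microscopic}\}$ is $\bS^1_2$ directly from the definition, so (2) is optimal.

\subsection*{Method and credits}
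We embed a product $K\times2^\omega$ in $\R$ and attach to each $x\in K$ a countable set $Z(x)\subseteq 2^\omega$. Any set meeting every vertical fibre is large. Yet for each $z$, the union of the fibres over those $x$ with $z\notin Z(x)$ is small. Taking $z$ to be a code of a subset, we only need to diagonalize against countably many sets in each fibre.

Trees whose nodes branch at separate scales appear in \cite{CKMW,ZN,DV}, and the idea of adjoining a second coordinate to the branches comes from \cite{DV}. We replace the markings of \cite{DV} by a pigeonhole argument in the spirit of perfect hashing \cite{FK}. The selection argument in Section~\ref{diag} is a variant of uniformization of sets with large sections \cite{Ho}. A related diagonalization is used for Haar null sets in \cite{EV}. Section~\ref{pos} adapts Choquet's capacitability argument and the classical use of limits of dyadic covers \cite{Ro}.

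\section{An outer measure for domination}

For a scale $s$, the function $V_s$ is positive, nondecreasing, and equal to $\sum_n s_n$ for $r\ge s_1$. The function $V_s(r)/r$ is nonincreasing, and
\begin{equation}\label{limits}
V_s(r)\to0,\qquad V_s(r)/r\to\infty\qquad(r\to0^+).
\end{equation}
For a countable family $\U$ of bounded intervals of positive length, put $V_\U(r)=\sum_{U\in\U}\min(|U|,r)$. Define
\[
\mu_s(E)=\inf\{c>0: E\text{ is covered by such a family }\U\text{ with }V_\U\le cV_s\text{ on }(0,\infty)\},
\]
where $\inf\emptyset=\infty$. Taking unions of covers shows that $\mu_s$ is an outer measure. It is translation invariant. Every $s$-dominated set has $\mu_s\le1$. If $V_u=O(V_s)$, then $V_u/V_s$ is bounded on $(0,\infty)$, so every $u$-dominated set has $\mu_s<\infty$.

\begin{lemma}\label{cover}
If $\mu_s(E)<1/20$, then $E$ is $s$-dominated.
\end{lemma}

\begin{proof}
Take a cover $\U$ of $E$ with $20V_\U\le V_s$. Its lengths are summable, so we can list it as a finite or infinite sequence $U_1,U_2,\dots$ with lengths $a_1\ge a_2\ge\cdots$. Put $b_k=s_{2k}/2$. For each index $n$ of the list, $V_\U(a_n)\ge\max(na_n,\sum_{i\ge n}a_i)$. Also
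\[
20V_\U(a_n)\le V_s(a_n)\le 2na_n+\sum_{j\ge2n}s_j\le 2V_\U(a_n)+4\sum_{k\ge n}b_k .
\]
Hence
\begin{equation}\label{tails}
2\sum_{i\ge n}a_i<\sum_{k\ge n}b_k .
\end{equation}

If $a_i\le b_i$, use $U_i$ as the interval with index $2i-1$. Call the other indices $i$ \emph{large}, and treat them in increasing order. Assign to a large $i$ a block of consecutive integers. It starts at the least $k\ge i$ beyond all previous blocks, and it stops as soon as the sum of the $b_k$ over the block is at least $a_i$. Every term satisfies $b_k\le b_i<a_i$, so the sum over the block is less than $2a_i$, whether or not the block stops.

Suppose the block of $i$ never stops. Let $n\le i$ be the last large index whose block starts at $n$ itself; the first large index has this property. The blocks of the large indices in $[n,i]$ then partition $\{n,n+1,\dots\}$. This contradicts \eqref{tails}.

Thus all blocks are finite. For large $i$, cover $U_i$ by closed intervals of lengths $b_k<s_{2k}$, with $k$ in the block of $i$, and give these the indices $2k$. Fill unused indices with arbitrary sufficiently short intervals.
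\end{proof}

\section{Proof of Theorem \ref{B}(1)}\label{pos}

Fix $s\in S$ with $V_s=o(V_t)$. By Lemma~\ref{cover} it suffices to prove $\mu_t(A)=0$. By subadditivity and translation we may assume $\emptyset\ne A\subseteq[0,1]$. Put
\[
\epsilon(\rho)=3\sup_{0<r\le\rho}V_s(r)/V_t(r),
\]
so that $\epsilon(\rho)\to0$ as $\rho\to0$. If all intervals in $\U$ have length at most $\rho$, then $V_\U$ is constant on $[\rho,\infty)$. For such $\U$ it follows that
\begin{equation}\label{mesh}
V_\U\le3V_s\quad\Longrightarrow\quad\mu_t\Bigl(\bigcup\U\Bigr)\le\epsilon(\rho).
\end{equation}

Fix $0<\delta<1$. Let $\mathfrak F$ consist of all families $\U$ of closed dyadic subintervals of $[0,1]$ of length at most $\delta$ such that $V_\U\le3V_s$. Identifying families with their indicator functions, $\mathfrak F$ is compact in the product topology. Call $E$ \emph{coverable} if $\mu_t(E\setminus\bigcup\U)=0$ for some $\U\in\mathfrak F$.

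\emph{The union of an increasing sequence of coverable sets $E_k$ is coverable.} Indeed, choose witnesses $\U_k$. After passing to a subsequence, $\U_k\to\U\in\mathfrak F$. There are finitely many dyadic subintervals of $[0,1]$ of each length, so the maximal length in $\U_k\setminus\U$ tends to $0$. For $k\ge j$,
\[
E_j\setminus\bigcup\U\ \subseteq\ \Bigl(E_k\setminus\bigcup\U_k\Bigr)\cup\bigcup(\U_k\setminus\U).
\]
Letting $k\to\infty$ and using \eqref{mesh} gives $\mu_t(E_j\setminus\bigcup\U)=0$ for every $j$. So $\U$ is a witness for $\bigcup_jE_j$.

Suppose that $A$ is not coverable, and take a continuous surjection $f:\omega^\omega\to A$. By the preceding paragraph we can choose $m_0,m_1,\dots$ recursively so that none of the sets $f(L_k)$ is coverable, where
\[
L_k=\{\alpha:\alpha(i)\le m_i\text{ for all }i<k\}.
\]
The set $L=\bigcap_kL_k$ is compact, so $f(L)\in\D(S)$. By admissibility, $f(L)$ is contained in a union $O$ of nonempty open intervals $J_n$ with $|J_n|<\min(s_n,\delta)$. Each $J_n\cap[0,1]$ is covered by at most three closed dyadic subintervals of $[0,1]$ of length at most $|J_n|$. Hence $O\cap[0,1]$ is coverable.

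By compactness, finitely many basic open subsets of $f^{-1}(O)$ cover $L$. They also cover $L_k$ for large $k$. Then $f(L_k)$ is coverable, a contradiction.

So $A$ is coverable, and \eqref{mesh} gives $\mu_t(A)\le\epsilon(\delta)$. Let $\delta\to0$. \qed

\section{The coding theorem}

In this section and the next, $S$ is a nonempty countable family of scales, and $t$ is a scale such that $V_s=o(V_t)$ fails for every $s\in S$. Thus for each $s\in S$ there is a constant $C_s$ such that
\begin{equation}\label{Cs}
V_t(r)\le C_sV_s(r)\quad\text{for arbitrarily small }r>0 .
\end{equation}
Call $E\subseteq\R$ \emph{negligible} if $\mu_s(E)=0$ for all $s\in S$. Negligible sets form a $\sigma$-ideal, which is contained in $\D(S)$ by Lemma~\ref{cover}. For $\sigma\in2^{<\omega}$, let $[\sigma]\subseteq2^\omega$ be the corresponding cylinder.

\begin{theorem}\label{coding}
Let $M\ge1$. There are a nonempty zero-dimensional compact metrizable space $K$, a continuous injection $\iota:K\times2^\omega\to\R$, and continuous maps $\phi_e:D_e\to2^\omega$ $(e\in\omega)$ with Borel domains $D_e\subseteq K$, having the following properties. Put $Z(x)=\{\phi_e(x):e\in\omega,\ x\in D_e\}$, and let $P\subseteq K\times2^\omega$ be arbitrary.
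\begin{enumerate}
\item[(a)] If $P_x\neq\emptyset$ for every $x\in K$, then $\mu_t(\iota P)\ge M$.
\item[(b)] If there is $z\in2^\omega$ such that $P_x=\emptyset$ whenever $z\in Z(x)$, then $\iota P$ is negligible.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $s^{(q)}\in S$ for $q\ge1$ so that every member of $S$ occurs infinitely often. Enumerate all triples
\[
(\ell,q,h),\qquad 1\le q\le\ell,\qquad h:\{0,1\}^\ell\to\{0,1\}^\ell\times\{0,\dots,q-1\},
\]
as $(\ell_n,q_n,h_n)_{n\ge1}$, in order of nondecreasing $\ell$. Put $\ell_0=0$. There are finitely many triples for each $\ell$, so $\ell_n-\ell_{n-1}\in\{0,1\}$ and $\ell_n\to\infty$.

\medskip\noindent\emph{Step 1: the embedding.}
We build a finitely branching tree of finite sequences of integers. To each node $v$ of length $n$ we attach closed intervals $I(v,\sigma)$, $\sigma\in\{0,1\}^{\ell_n}$. They have a common length $\rho_v$ and mutual distances at least $\rho_v$. The root receives one interval of length $\rho_\emptyset=2M\sum_kt_k$.

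Process the nodes one at a time, in order of nondecreasing length. Suppose that $v$ has length $n-1$, and put $q=q_n$ and $s=s^{(q)}$. We say that $v$ has \emph{type} $q$. Choose $r_v>0$ and a positive multiple $N_v$ of $q$ such that
\begin{gather}
4MV_t(r_v)<N_vr_v\le5MV_t(r_v)\le5MC_sV_s(r_v),\label{size}\\
5N_vr_v\le\rho_v,\label{room}
\end{gather}
and such that, for each previously processed node $w$,
\begin{equation}\label{lac}
r_v<r_w,\qquad V_s(r_v)\le\tfrac12V_s(r_w),\qquad \frac{V_s(r_v)}{r_v}\ge2\,\frac{V_s(r_w)}{r_w}.
\end{equation}
By \eqref{limits}, any sufficiently small $r_v$ satisfying the inequality in \eqref{Cs} allows this choice.

The children of $v$ are $v\cat j$, $0\le j<N_v$, and we put $\rho_{v\cat j}=r_v$. Divide each $I(v,\sigma)$ into $N_v$ equal closed \emph{cells}, numbered $0,\dots,N_v-1$. In cell $j$ place the intervals $I(v\cat j,\sigma')$ for the one or two words $\sigma'\in\{0,1\}^{\ell_n}$ extending $\sigma$. By \eqref{room} we can keep them at distance at least $r_v$ from each other and from the endpoints of the cell. Then any two intervals created while processing $v$ are at distance at least $r_v$.

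Let $K$ be the space of infinite branches $x=(x_1,x_2,\dots)$. Define $\iota(x,y)$ to be the unique point of $\bigcap_nI(x\rest n,y\rest\ell_n)$. The lengths shrink by a factor of at least $5$ at each level, and distinct intervals at the same level are disjoint. So $\iota$ is well defined, continuous and injective.

\medskip\noindent\emph{Step 2: proof of (a).}
Let $V_\U\le MV_t$. It suffices to find $x\in K$ such that $\bigcup\U$ misses $\iota(\{x\}\times2^\omega)$. Put $I_v=\bigcup_\sigma I(v,\sigma)$, and call $v$ \emph{good} if
\[
\sum\{|U|:U\in\U,\ U\cap I_v\ne\emptyset\}\le\rho_v/2 .
\]
Letting $r\to\infty$ in $V_\U(r)\le MV_t(r)$ shows that the root is good.

Let $v$ be good, and write $N=N_v$ and $r=r_v$. An interval $U\in\U$ meeting $I_v$ has length at most $\rho_v/2$. So it meets only one $I(v,\sigma)$, and at most $N|U|/\rho_v+2$ of its cells. Hence at most
\[
N/2+2\,\#\{U\in\U:|U|\ge r\}
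\]
of the sets $I_{v\cat j}$ meet a member of $\U$ of length at least $r$.

An interval of length less than $r$ meets at most one set $I_{v\cat j}$. So among the remaining children, at most $(2/r)\sum_{|U|<r}|U|$ are not good. By \eqref{size}, the total number of children that are not good is at most
\[
\frac N2+\frac{2V_\U(r)}r\le\frac N2+\frac{2MV_t(r)}r<N .
\]
Thus there is a branch $x$ of good nodes. Each $U\in\U$ has $|U|>\rho_{x\rest n}$ for large $n$, and then it misses $I_{x\rest n}\supseteq\iota(\{x\}\times2^\omega)$.

\medskip\noindent\emph{Step 3: a small cover for each $z$.}
For $z\in2^\omega$ and $q\ge1$, let $\U_{z,q}$ consist of all intervals $I(v\cat j,\sigma)$ such that, with $n=|v|+1$,
\[
q_n=q\qquad\text{and}\qquad h_n(z\rest\ell_n)=(\sigma,\ j\bmod q).
\]
For each node $v$ of type $q$, this selects one word $\sigma$ and one residue class of $j$. So $v$ contributes exactly $N_v/q$ intervals, each of length $r_v$. With $s=s^{(q)}$, \eqref{size} gives
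\[
V_{\U_{z,q}}(r)\le\frac{5MC_s}{q}\Bigl(\sum_{r_v\le r}V_s(r_v)+r\sum_{r_v>r}\frac{V_s(r_v)}{r_v}\Bigr),
\]
where both sums run over nodes of type $q$. By \eqref{lac}, each nonempty sum is at most twice its largest term. By the monotonicity of $V_s(r)$ and of $V_s(r)/r$, the bracket is at most $4V_s(r)$. Therefore
\begin{equation}\label{cheap}
\mu_s\Bigl(\bigcup\U_{z,q}\Bigr)\le 20MC_s/q\qquad(s=s^{(q)}).
\end{equation}

\medskip\noindent\emph{Step 4: almost all of these covers contain a given fibre.}
Let $Z_q(x)$ be the set of all $z\in2^\omega$ for which there is $y\in2^\omega$ such that
\begin{equation}\label{escape}
h_n(z\rest\ell_n)\ne(y\rest\ell_n,\ x_n\bmod q)\quad\text{for every $n$ with }q_n=q .
\end{equation}
By the definition of $\U_{z,q}$,
\begin{equation}\label{caught}
z\notin Z_q(x)\quad\Longrightarrow\quad\iota(\{x\}\times2^\omega)\subseteq\bigcup\U_{z,q}.
\end{equation}

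We claim that $|Z_q(x)|<q$. Suppose that $z_0,\dots,z_{q-1}\in Z_q(x)$ are distinct, with witnesses $y_0,\dots,y_{q-1}$. Choose $\ell\ge q$ so that the words $z_i\rest\ell$ are distinct. There is a function $h$ with $h(z_i\rest\ell)=(y_i\rest\ell,i)$ for all $i<q$, and $(\ell,q,h)=(\ell_n,q_n,h_n)$ for some $n$. For $i=x_n\bmod q$, the pair $z_i,y_i$ violates \eqref{escape}. This proves the claim.

Condition \eqref{escape} is closed in $(x,y,z)$, so $\{(x,z):z\in Z_q(x)\}$ is compact. In particular, $\{x:Z_q(x)\cap[\tau]\ne\emptyset\}$ is closed for each $\tau\in2^{<\omega}$. It follows that
\[
D_{q,\tau}=\{x:|Z_q(x)\cap[\tau]|=1\}
\]
is Borel. For $x\in D_{q,\tau}$, let $\phi_{q,\tau}(x)$ be the unique point of $Z_q(x)\cap[\tau]$. This map is continuous, since its graph is closed in $D_{q,\tau}\times2^\omega$ and $2^\omega$ is compact. Enumerate these maps as $(\phi_e)$. Since each $Z_q(x)$ is finite, $Z(x)=\bigcup_qZ_q(x)$.

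Finally, let $P$ and $z$ be as in (b). By \eqref{caught}, $\iota P\subseteq\bigcup\U_{z,q}$ for every $q$. Each $s\in S$ equals $s^{(q)}$ for arbitrarily large $q$, so \eqref{cheap} gives $\mu_s(\iota P)=0$.
\end{proof}

\section{Diagonalization}\label{diag}

We use the following classical facts about Polish spaces $X,Y$; see \cite[14.3, 22.3, 22.16, 26.1, 36.14]{Ke}.
\begin{itemize}
\item Every analytic subset of $X$ is the projection of a $G_\delta$ subset of $X\times2^\omega$.
\item \emph{Universal sets.} For each class $\Lambda$ among $\bS^0_\xi,\bP^0_\xi,\bS^1_1,\bP^1_1$, there is a $\Lambda$ set $W\subseteq2^\omega\times X$ whose sections $W_z$ are exactly the $\Lambda$ subsets of $X$.
\item \emph{Reduction.} If $\xi\ge2$, or if $\xi=1$ and $X$ is zero-dimensional, then any sequence of $\bS^0_\xi$ sets can be shrunk to pairwise disjoint $\bS^0_\xi$ sets with the same union.
\item \emph{Kond\^o's theorem.} Every coanalytic $B\subseteq X\times Y$ has a coanalytic \emph{uniformization}, that is, a subset containing exactly one point of each nonempty section $B_x$.
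\end{itemize}

Fix the objects given by Theorem~\ref{coding}.

\begin{lemma}\label{list}
Let $\Lambda$ be one of $\bS^0_\xi,\bP^0_\xi,\bS^1_1,\bP^1_1$. There are $\Lambda$ sets $B^e\subseteq K\times2^\omega$, $e\in\omega$, with the following property. For every $\Lambda$ set $B\subseteq K\times2^\omega$ there is $z\in2^\omega$ such that, whenever $z\in Z(x)$, we have $B_x=B^e_x$ for some $e$.
\end{lemma}

\begin{proof}
Let $W\subseteq2^\omega\times(K\times2^\omega)$ be universal for $\Lambda$. Since $\phi_e$ is continuous and $D_e$ is Borel, the set
\[
\{(x,y)\in D_e\times2^\omega:(\phi_e(x),x,y)\in W\}
\]
is the intersection of $D_e\times2^\omega$ with some $\Lambda$ set $B^e$. If $B=W_z$ and $z=\phi_e(x)$, then $B_x=B^e_x$.
\end{proof}

\begin{lemma}\label{avoid}
Let $B^e\subseteq K\times2^\omega$, $e\in\omega$, be any sets in $\check\Gamma$. There is $P\subseteq K\times2^\omega$ in $\Gamma$ such that, for each $x\in K$, the section $P_x$ is nonempty and contains no nonempty $B^e_x$.
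\end{lemma}

\begin{proof}
\emph{Case $\Gamma=\bS^1_1$.} Choose a coanalytic uniformization of each $B^e$, and let $P$ be the complement of their union. Then $P$ is analytic. Each $P_x$ is co-countable and omits a point of every nonempty $B^e_x$.

\medskip\noindent\emph{Case $\Gamma=\bP^1_1$.} Identify the fibre $2^\omega$ with $2^\omega\times2^\omega$, and write its points as $(u,w)$. The sets
\[
H^e=\{(x,u):B^e_x\subseteq\{u\}\times2^\omega\}
\]
are coanalytic. By the first case there is an analytic set $Q$ such that each $Q_x$ is nonempty and contains no nonempty $H^e_x$. Write $Q$ as the projection of a $G_\delta$ set $G\subseteq K\times(2^\omega\times2^\omega)$ along the last coordinate. Let $P$ be a coanalytic uniformization of $G$ over $K$. Each $P_x$ is a singleton $\{(u,w)\}$ with $u\in Q_x$. If $B^e_x=P_x$, then $H^e_x=\{u\}\subseteq Q_x$, which is impossible.

\medskip\noindent\emph{Case $\Gamma=\bP^0_\xi$.} Call a set \emph{$\eta$-simple} if it has the form $\bigcup_{\sigma\in2^{<\omega}}X_\sigma\times[\sigma]$, where each $X_\sigma\subseteq K$ is $\bS^0_\eta$. Such sets have open sections and are closed under countable unions.

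We claim that for each $\bS^0_\eta$ set $B\subseteq K\times2^\omega$ there are an $\eta$-simple set $O$ and a countable family $\mathcal G$ of $\eta$-simple sets with dense sections such that $B$ and $O$ agree on $\bigcap\mathcal G$.

For $\eta=1$ take $O=B$ and $\mathcal G=\{K\times2^\omega\}$. For $\eta>1$, write $B$ as the union of the complements of sets $B_i\in\bS^0_{\eta_i}$ with $\eta_i<\eta$. By induction choose $O_i$ and $\mathcal G_i$ for $B_i$. The set $F_{i,\sigma}=\{x:(O_i)_x\cap[\sigma]=\emptyset\}$ is $\bP^0_{\eta_i}$. Hence $O_i'=\bigcup_\sigma F_{i,\sigma}\times[\sigma]$ is $\eta$-simple. It is disjoint from $O_i$, and $O_i\cup O'_i$ has dense sections. The claim holds with
\[
O=\bigcup_iO'_i,\qquad \mathcal G=\bigcup_i\bigl(\mathcal G_i\cup\{O_i\cup O'_i\}\bigr).
\]

Apply the claim with $\eta=\xi$ to each $B^e$, obtaining $O^e$ and $\mathcal G^e$. List $\bigcup_e\mathcal G^e$ as $G_j=\bigcup_\sigma X^j_\sigma\times[\sigma]$, $j\in\omega$. We define maps $\sigma_j:K\to2^{<\omega}$ whose level sets are $\bS^0_\xi$, starting with $\sigma_0(x)=\emptyset$. Given $\sigma_j$, consider the sets
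\[
\{x:\sigma_j(x)\subsetneq\tau\text{ and }x\in X^j_\sigma\text{ for some }\sigma\subseteq\tau\}\qquad(\tau\in2^{<\omega}).
\]
They are $\bS^0_\xi$, and they cover $K$ because $G_j$ has dense sections. Reduce them to a $\bS^0_\xi$ partition, and let $\sigma_{j+1}$ equal $\tau$ on the piece indexed by $\tau$.

Let $P$ be the graph of $f(x)=\bigcup_j\sigma_j(x)$. Then $P\subseteq\bigcap_jG_j$. The complement of $P$ is
\[
\bigcup_{j,\tau}\{x:\sigma_j(x)=\tau\}\times(2^\omega\setminus[\tau]),
\]
so $P$ is $\bP^0_\xi$. If $f(x)\in B^e_x$, then $f(x)\in O^e_x$. In that case $B^e_x$ is comeager in the nonempty open set $O^e_x$, so it is not contained in $P_x=\{f(x)\}$.
\end{proof}

\section{Proofs of the remaining main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Fix an integer $M\ge1$ and apply Theorem~\ref{coding}. Take the sets $B^e$ from Lemma~\ref{list} with $\Lambda=\check\Gamma$, and then $P$ from Lemma~\ref{avoid}. Put $A_M=\iota P$. Since $\iota$ is a homeomorphism onto a compact set, $A_M\in\Gamma$. By Theorem~\ref{coding}(a), $\mu_t(A_M)\ge M$.

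Let $E\subseteq A_M$ be in $\check\Gamma$. Then $B=\iota^{-1}E$ is a $\check\Gamma$ subset of $P$. Take $z$ for $B$ from Lemma~\ref{list}. If $z\in Z(x)$, then $B_x=B^e_x\subseteq P_x$ for some $e$, so $B_x=\emptyset$. By Theorem~\ref{coding}(b), $E$ is negligible.

Translate the sets $A_M$ into compact intervals $J_M$ with mutual distances at least $1$, and let $A$ be their union. The complement of $A$ is the union of an open set and the sets $J_M\setminus A\in\check\Gamma$, so $A\in\Gamma$. Every $\check\Gamma$ subset of $A$ meets each $J_M$ in a negligible set. It is therefore negligible and belongs to $\D(S)$. Finally $\mu_t(A)=\infty$, so $A$ is not $u$-dominated when $V_u=O(V_t)$.
\end{proof}

\subsection*{Examples}
For a scale $t$ and an integer $k\ge1$, monotonicity of $t$ gives
\[
k\sum_n\min(t_{kn},r)\le V_t(r)\le kr+k\sum_n\min(t_{kn},r).
\]
Together with \eqref{limits}, this yields two tests for scales $s,t$.
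\begin{enumerate}
\item[(T1)] If for some $k$ we have $s_n\ge t_{kn}$ for all $n$, then $V_t=O(V_s)$.
\item[(T2)] If for every $k$ we have $s_n\le t_{kn}$ for all large $n$, then $V_s=o(V_t)$.
\end{enumerate}
Let $f$ be positive and nondecreasing with $\sum_n2^{-f(n)}<\infty$. The family $S_f=\{(2^{-mf(n)})_n:m=1,2,\dots\}$ is admissible, and $\D(S_f)$ consists of the sets covered at the rate $(\varepsilon^{f(n)})$ for every $\varepsilon\in(0,1)$.

Suppose that $f(kn)\ge2f(n)$ for some $k$ and all $n$. Then $f(k^mn)\ge mf(n)$, so by (T1) the second alternative of Theorem~\ref{B} holds with $t=(2^{-f(n)})$. This covers $f(n)=n^p$, $2^n$ and $n!$.

Suppose instead that $f(2n)/f(n)\to1$, as for $f(n)=\log^p(n+1)$ with $p>1$. Then (T2) applies to each $t\in S_f$ with $s_n=t_n^2$, so the conditions of Corollary~\ref{C} hold.

\begin{proof}[Proof of Theorem \ref{A}]
Take $f(n)=n$ and $g=(2^{-n})$. As just shown, Theorem~\ref{B}(2) applies to $S_f$ and $g$. By (T1), $V_{(C\eta^n)}\le\max(C,1)V_{(\eta^n)}=O(V_g)$. This gives (i) and (ii).

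For the Cantor space, use the set $A_2$ from the proof of Theorem~\ref{B}(2). It is nonmicroscopic, satisfies (i), and lies in a compact zero-dimensional, hence nowhere dense, set $L\subseteq\R$. Affine bijections preserve microscopicity. After scaling, and translating with the help of the Baire category theorem, we may assume $L\subseteq(0,1)\setminus\mathbb Q$. The binary expansion map $T:2^\omega\to[0,1]$ is then a homeomorphism of $T^{-1}L$ onto $L$. By \cite[Lemma 2.8]{ZN}, a set $E\subseteq2^\omega$ is microscopic if and only if $T(E)$ is. So $T^{-1}A_2$ is as required.

For the last assertion, replace $t_n$ by $n^{-2}\min_{k\le n}t_k$. This is a scale, and it still satisfies $t_n^{1/n}\to1$. By (T2), $V_g=o(V_t)$, so Theorem~\ref{B}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Apply Theorem~\ref{coding} to $S_f$ with $f(n)=n$, $t=(2^{-n})$ and $M=2$. The images in (a) are then nonmicroscopic, and those in (b) are microscopic.

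\medskip\noindent(1) Take closed sets $B^e$ from Lemma~\ref{list}. Enlarge and renumber the list so that it is closed under intersection with the sets $K\times[\sigma]$. For $i\in\{0,1\}$, the set
\[
O_{e,i}=\{x:y(e)=i\text{ for all }y\in B^e_x\}
\]
is open by compactness. Reduce each pair $O_{e,0},O_{e,1}$ to disjoint open sets $O^*_{e,0},O^*_{e,1}$. Put
\[
F=\{(x,y):y(e)\ne i\text{ whenever }x\in O^*_{e,i}\}.
\]
This set is compact and has nonempty sections, so $\iota F$ is nonmicroscopic.

If $B^e_x=\{y\}$, then $x\in O^*_{e,y(e)}$, so $y\notin F_x$. Since the list is closed under intersection with cylinders, every nonempty $B^e_x\subseteq F_x$ is therefore perfect.

Let $H$ be the set of $(x,y)$ such that $y$ is the lexicographic minimum of some $B^e_x$. This says that, for some $e$, we have $y\in B^e_x$ and $B^e_x\cap[(y\rest n)\cat0]=\emptyset$ whenever $y(n)=1$. So $H$ is Borel, and its sections are countable. Consequently every nonempty $B^e_x\subseteq F_x$ meets both $H_x$ and its complement.

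Let $B$ be a compact subset of $F\cap H$ or of $F\setminus H$, and take $z$ for $B$ from Lemma~\ref{list}. Then $B_x=\emptyset$ whenever $z\in Z(x)$, so $\iota B$ is microscopic. The required Borel sets are $\iota(F\cap H)$ and $\iota(F\setminus H)$.

\medskip\noindent(2) Write $Q=\{p:\exists z\in2^\omega\ (p,z)\notin E\}$ with $E\subseteq2^\omega\times2^\omega$ analytic. The set
\[
\{(p,x)\in2^\omega\times K:\forall e\ (x\in D_e\Rightarrow(p,\phi_e(x))\in E)\}
\]
is analytic. Hence it is the projection of a $G_\delta$ set $G'\subseteq2^\omega\times K\times2^\omega$. Put $G=(\mathrm{id}\times\iota)G'$, which is $G_\delta$ in $2^\omega\times\R$.

If $p\notin Q$, then $G'_p$ meets every vertical fibre, so $G_p$ is nonmicroscopic by (a). If $p\in Q$, choose $z$ with $(p,z)\notin E$. Then $(G'_p)_x=\emptyset$ whenever $z\in Z(x)$, so $G_p$ is microscopic by (b).
\end{proof}

\end{document}
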